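\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bigo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\sinc}{sinc}

\title{A resonance-free filtered Boris algorithm\\ for charged particles in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit, symmetric and volume-preserving Boris-type integrator for a charged particle in a strong non-uniform magnetic field in maximal ordering, with gyroperiod of size $\eps$. Its error is $\bigo(h^2)$ in the position and in every component of the velocity, uniformly in $\eps$. No relation between the step size $h$ and $\eps$ is needed, and resonant step sizes are allowed. The method evaluates the fields at three points per step, and we prove that two points do not suffice. For the filtered Boris algorithm of Hairer, Lubich and Wang we obtain $\bigo(h^2)$ errors in the position and the parallel velocity for all non-resonant step sizes, beyond the range $h\le C\eps$. We also show that integrators with the properties of the new method exist for every order.
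\end{abstract}

\section{Introduction}

This paper studies the accuracy that Boris-type methods can reach for
\begin{equation}\label{ode}
\ddot x=\dot x\times B(x,t)+E(x,t),\qquad
B(x,t)=\frac1\eps B_0(\eps x)+B_1(x,t),\qquad 0<\eps\le1 .
\end{equation}
These equations govern a particle of unit mass and charge in a strong magnetic field in the {\it maximal ordering} scaling \cite{BH,Pos}. As in \cite{HLW}, we suppose that $|B_0(0)|\ge1$ and that $B_0$, $B_1$, $E$ and their derivatives have $\eps$-independent bounds on bounded sets. The particle gyrates with a period and a radius of size $\eps$. One would like to choose the step size $h$ without regard to $\eps$.

The Boris algorithm \cite{Bor} is explicit, symmetric and volume-preserving \cite{Qin}, but it is accurate only when the gyration is well resolved. Hairer, Lubich and Wang \cite{HLW} introduced a {\it filtered} Boris algorithm. Their Theorem~3.1 bounds the errors in the position and in the velocity components parallel and normal to $B$ by
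\begin{equation}\label{old}
x^n-x(t^n)=\bigo(\eps^2),\qquad v^n_\parallel-v_\parallel(t^n)=\bigo(\eps^2),\qquad v^n_\perp-v_\perp(t^n)=\bigo(\eps),
\end{equation}
provided that $h\le C\eps$ and that $\sinc(kh|B|/2)$ stays away from zero for $k=1,2,3$. Here $\sinc\xi=\sin\xi/\xi$. The variant that attains \eqref{old} is implicit and preserves volume only approximately.

Later work has relaxed some of these limitations. Implicit filtered variational integrators give $\bigo(h^2)$ errors in $x$ and $v_\parallel$ for large non-resonant steps \cite{HLS,LW}; the range in \cite{HLS} is $h^2\ge\eps$. The splitting methods of \cite{WZ} are uniformly of first order in $x$ and $v_\parallel$. For an explicit Strang splitting, Hu, Li and Wang \cite{HuLW} prove errors $\bigo(\eps^{q-2}h^2)$ in $x$ and $v_\parallel$ for fields $B_0(\eps^qx)/\eps$ and steps that divide the gyroperiod. This is $\bigo(h^2/\eps)$ in the scaling \eqref{ode}. Closest to our aim is the work of Hochbruck and Merk \cite{HM}, who analyse a general family of filters for {\it constant} $B$. Their bounded filters admit all step sizes, but the velocity error drops to first order near resonances, and non-constant fields are left open.

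Uniform accuracy without resonances is known for methods of a different kind. Two-scale and micro-macro methods \cite{CCLMZ,CLMV,WMJ} work with the fast phase as an additional variable. The methods of \cite{WWZ}, which reach any order for planar motion, use derivatives of the fields and an enlarged system. To our knowledge, no Boris-type method has been shown to be uniformly of second order in $x$ and $v$ for \eqref{ode} and all step sizes.

In Section~\ref{sec:alg} we recall the algorithm of \cite{HLW} and formulate a {\it three-point filtered Boris algorithm}. It uses the same splitting as \cite{HuLW}, but it advances the gyration and the parallel motion by different times. This lets us place the field evaluations at the nodes of a trigonometric Gauss rule \cite{DV} on the gyro-circle. Related ideas are the ring averages of gyrokinetic codes \cite{Lee} and multi-revolution composition \cite{CMMV}.

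Section~\ref{sec:main} states the results. The main one, Theorem~\ref{thm:main}, gives $\bigo(h^2)$ errors in $x$ and in the full velocity, with no coupling of $h$ to $\eps$ and no non-resonance condition. Theorem~\ref{thm:lower} shows that this is impossible with two evaluation points per step. Theorem~\ref{thm:hlw} sharpens \eqref{old} for the unchanged algorithm of \cite{HLW} and extends it to large steps. Theorem~\ref{thm:high} provides methods of arbitrary order.

Section~\ref{sec:stab} contains a stability lemma, and Sections~\ref{sec:p1}--\ref{sec:p4} contain the proofs, which do not use modulated Fourier expansions. Formulas for the implementation are given in the Appendix. All results concern bounded time intervals. We do not study long-time behaviour and report no numerical experiments.

\section{Filtered Boris algorithms}\label{sec:alg}

We write $z=(x,v,t)$ with $v=\dot x$, and $z^n=(x^n,v^n,t^n)$ with $t^n=nh$. For a vector $B$, the matrix $\widehat B$ is defined by $\widehat Bv=B\times v$. We set $\varphi_1(\zeta)=(\e^\zeta-1)/\zeta$ and $\varphi_2(\zeta)=(\e^\zeta-1-\zeta)/\zeta^2$.

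We fix a constant vector $B_*\neq0$ such that
\[
b(x,t)=B(x,t)-B_*
\]
and its derivatives have $\eps$-independent bounds on bounded sets. Examples are $B_*=B_0(0)/\eps$ and, for small $\eps$, $B_*=B(x^0,0)$. Let
\[
\omega=|B_*|,\qquad \Omega=-\widehat B_*,\qquad P=B_*B_*^\top/\omega^2,\qquad Q=I-P .
\]

\runin{The algorithm of Hairer, Lubich and Wang.}
With $B=B(x,t)$ and $E=E(x,t)$, put
\begin{align}
\bar x&=x+(1-\theta)\,\frac{v\times B}{|B|^2},\qquad \bar B=B(\bar x,t),\notag\\
V_\pm(z)&=\varphi_1\bigl(\mp h\widehat{\bar B}\bigr)\bigl(v+h\Upsilon(h\widehat B)E\bigr)\pm\tfrac h2\Psi(h\widehat B)E,\label{Vpm}
\end{align}
where $\Psi(\zeta)=\tanh(\zeta/2)/(\zeta/2)$ and $\Upsilon(\zeta)=1/\sinh\zeta-1/\zeta$. In the one-step form given in \cite[Section~2]{HLW}, the filtered Boris algorithm reads
\begin{equation}\label{hlw}
x^{n+1}=x^n+hV_+(z^n),\qquad V_-(z^{n+1})=V_+(z^n).
\end{equation}
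Two variants are considered there. The {\it implicit} one has $\theta=\sinc(h|B|/2)^{-2}$, and the {\it explicit} one has $\theta=1$.

\runin{Drifts and kicks.}
The new method is built from the maps
\begin{align*}
G_{\sigma,\tau}(z)&=\bigl(x+L(\sigma,\tau)v,\ \e^{\sigma\Omega}v,\ t+\tau\bigr),\qquad
L(\sigma,\tau)=\tau P+\int_0^\sigma \e^{s\Omega}Q\dd s,\\
S_s(z)&=\bigl(x,\ \exp(-s\widehat b)v+s\varphi_1(-s\widehat b)E,\ t\bigr),
\end{align*}
with $b$ and $E$ evaluated at $(x,t)$. The drift $G_{\sigma,\tau}$ gyrates about $B_*$ for the time $\sigma$ and moves along $B_*$ for the time $\tau$. The drifts form a group, $G_{\sigma,\tau}G_{\sigma',\tau'}=G_{\sigma+\sigma',\tau+\tau'}$, and $G_{s,s}$ is the exact flow for $b=E=0$. The kick $S_s$ solves $\dot v=v\times b+E$ with $x$ and $t$ frozen. We write $U_s$ for the kick with $B$ in place of $b$, and $R_\sigma(z)=(x,\e^{\sigma\Omega}v,t)$.

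\runin{Nodes and weights.}
With $\eta=|h|\omega$, $m_1=\sinc(\eta/2)$ and $m_2=\sinc\eta$, we define $a$, $\kappa$, $c$ by $0<\kappa\eta<\pi$ and
\begin{equation}\label{coef}
a=\frac{(1-m_1)^2}{3-4m_1+m_2},\qquad
\cos\kappa\eta=\frac{2m_1-1-m_2}{2(1-m_1)},\qquad
c=\frac{m_1-\cos(\eta/2)}{2a\eta\sin\kappa\eta}.
\end{equation}
Lemma~\ref{lem:quad} shows that these numbers are well defined and bounded by $\frac12$ for every $\eta>0$.

\begin{algorithm}[Three-point filtered Boris algorithm]\label{alg}
With $\sigma_1=\kappa h$, $\sigma_2=\frac h2-\sigma_1$, $\tau_1=ch$ and $\tau_2=\frac h2-\tau_1$, compute $z^{n+1}=\Phi_h(z^n)$ by
\begin{equation}\label{step}
\Phi_h=G_{\sigma_2,\tau_2}\,S_{ah}\,G_{\sigma_1,\tau_1}\,C_h\,G_{\sigma_1,\tau_1}\,S_{ah}\,G_{\sigma_2,\tau_2},
\end{equation}
where the central kick is
\begin{equation}\label{central}
C_h=R_{-\sigma_1}\,S_{-ah}\,R_{-\sigma_2}\,U_h\,R_{-\sigma_2}\,S_{-ah}\,R_{-\sigma_1}.
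\end{equation}
\end{algorithm}

No factor of $C_h$ changes $x$ or $t$. Hence $C_h$ needs the fields at one point only, and a step needs them at three points. The central kick is chosen so that the velocity is exact for constant $B$ and $E$. If $B=B_*$, then Lemma~\ref{lem:quad} shows that $C_h=S_{(1-2a)h}$.

\runin{Geometric properties.}
The method is explicit. It is symmetric, $\Phi_{-h}=\Phi_h^{-1}$, because \eqref{step} and \eqref{central} are palindromic and $a,\kappa,c$ are even in $h$. Every factor preserves volume in $(x,v)$, and preserves $|v|$ when $E=0$. The same is therefore true of $\Phi_h$.

\section{Statement of the main results}\label{sec:main}

We assume throughout that $|v^0|\le M$ and that the exact solution stays in a bounded set $K$ for $0\le t\le T$, with $M$, $K$, $T$ independent of $\eps$. Error bounds refer to $0\le t^n\le T$. The constants in the $\bigo$-notation and the thresholds $h_0$, $\eps_0$, $c_0$ are independent of $\eps$, $h$ and $n$. They depend on $M$, $T$ and on bounds of $b$, $E$ and their first two derivatives near $K$. In Theorem~\ref{thm:hlw} they also depend on $\gamma$ and $|B_0(0)|$, and in Theorem~\ref{thm:high} on $r$ and on derivatives up to order $r$.

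\begin{theorem}\label{thm:main}
There is $h_0>0$ such that, for all $0<\eps\le1$ and $0<h\le h_0$, Algorithm~\ref{alg} satisfies
\[
x^n-x(t^n)=\bigo(h^2),\qquad v^n-v(t^n)=\bigo(h^2).
\]
\end{theorem}

For $h\le C\eps$ this gives the first two bounds of \eqref{old}, gains a factor $\eps$ in the third, and needs no non-resonance condition. The number of field evaluations cannot be reduced.

\begin{theorem}\label{thm:lower}
Consider a one-step method for time-independent fields whose step map may depend in any way on $h$ and $B_*$, but not on $n$. Suppose that it is exact for $b=E=0$, and that it uses $b$ and $E$ only through their values at two points per step, which may be chosen adaptively. Let $B=B_*=e_3/\eps$ with $\eps$ small, $h=2\pi\eps$, $x^0=0$, and let $v^0$ be a unit vector orthogonal to $e_3$. Then there is a gradient field $E$ such that
\[
|v^n-v(t^n)|=\frac{h\,t^n}{4\pi}+\bigo(h^2).
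\]
On bounded sets, $E$ and all its derivatives are bounded independently of $\eps$ and of the method.
\end{theorem}

An order reduction at resonances, as found in \cite{HM}, is thus unavoidable for such methods. Away from resonances, the algorithm of \cite{HLW} is more accurate than \eqref{old} indicates. We let $v_\parallel$ be the orthogonal projection of $v$ onto $B(x,t)$, and $v_\perp=v-v_\parallel$.

\begin{theorem}\label{thm:hlw}
Let $\gamma>0$. There are $c_0,h_0,\eps_0>0$ such that the following holds for $\eps\le\eps_0$ and all $h\le h_0$ with
\begin{equation}\label{nonres}
|\sin(kh\omega/2)|\ge\gamma\min(1,h\omega)\qquad\text{for } k=1,2 .
\end{equation}
\begin{itemize}
\item[(a)] If $h^2\le c_0\eps$, the implicit variant of \eqref{hlw} has a locally unique solution, and
\[
x^n-x(t^n)=\bigo(h^2),\quad v^n_\parallel-v_\parallel(t^n)=\bigo(h^2),\quad v^n_\perp-v_\perp(t^n)=\bigo(h^2/\eps).
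\]
\item[(b)] If $h^2>c_0\eps$, the explicit variant of \eqref{hlw} satisfies
\[
x^n-x(t^n)=\bigo(h^2),\quad v^n_\parallel-v_\parallel(t^n)=\bigo(h^2),\quad v^n_\perp-v_\perp(t^n)=\bigo(h).
\]
\end{itemize}
\end{theorem}

With $B_*=B(x^0,0)$, the non-resonance condition of \cite{HLW} at $t=0$ implies \eqref{nonres}. For small $\eps$, part (a) therefore contains \eqref{old}. It replaces $\eps^2$ by $h^2$, enlarges the range from $h\le C\eps$ to $h\le\sqrt{c_0\eps}$, and drops the condition for $k=3$.

\begin{theorem}\label{thm:high}
For every $r\ge2$ there is an integer $N$ with the following property. For every $\eta=|h|\omega>0$ there are real coefficients $a_j,\kappa_j,c_j$, bounded in terms of $r$ alone, such that
\begin{equation}\label{comp}
\Phi_h=G_{\kappa_{N+1}h,c_{N+1}h}\,S_{a_Nh}\cdots G_{\kappa_2h,c_2h}\,S_{a_1h}\,G_{\kappa_1h,c_1h}
\end{equation}
is symmetric and has errors $\bigo(h^r)$ in $x$ and $v$, for all $0<\eps\le1$ and $0<h\le h_0$.
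\end{theorem}

These methods are again explicit and volume-preserving, and they preserve $|v|$ when $E=0$. The proof is constructive, but the resulting $N$ is large and we do not try to minimise it.

\section{Stability of the exact solution}\label{sec:stab}

We multiply $b$ and $E$ by a smooth cut-off function that equals $1$ in a neighbourhood of $K$, so that their bounds hold globally. This is harmless, because the error estimates place all evaluation points in that neighbourhood when $h_0$ and $c_0$ are small. Along any solution, $|v|$ grows at most at the rate $\sup|E|$. All local errors below are estimated for $|v^n|\le M'$, where $M'=M+T\sup|E|+1$.

For small $\eps$, both $\omega$ and $|B|$ are of size $1/\eps$. We then put
\[
\nu=\frac{B}{|B|},\qquad p=\nu\cdot v,\qquad X=x+\frac{v\times B_*}{\omega^2}.
\]
The difference $\nu-B_*/\omega$ and its first two derivatives are $\bigo(\eps)$.

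\begin{lemma}\label{lem:stab}
Consider two solutions of \eqref{ode} with bounded velocities, and let $\delta$ denote the difference of corresponding quantities.
\begin{itemize}
\item[(a)] $|\delta x|+|\delta v|$ grows at most by a factor $\e^{Ct}$, with $C$ independent of $\eps$. Hence a one-step method with local error $\bigo(h\lambda)$ has global error $\bigo(\lambda)$, if $\lambda$ is sufficiently small.
\item[(b)] Let $\eps$ be small and $d=|\delta X|+|\delta p|+\eps|\delta v|$. Then $\delta x=\bigo(d)$, and $\delta X$, $\delta p$ and $\eps|\delta v|$ have time derivatives of size $\bigo(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta\dot v=\delta v\times B+\bigo(|\delta x|)$, and the first term is orthogonal to $\delta v$. So $|\delta v|$ changes at the rate $\bigo(|\delta x|)$, which gives the growth bound. The global error then satisfies $e^{n+1}\le\e^{Ch}e^n+\bigo(h\lambda)$ as long as $|v^n|\le M'$. For small $\lambda$, this last condition follows by induction.

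For (b), the definition of $X$ gives $\delta x=\bigo(d)$. Moreover,
\begin{equation}\label{slow}
\dot X=Pv+\frac{(v\times b+E)\times B_*}{\omega^2},\qquad
\dot p=\nu\cdot E+(\nu_xv+\nu_t)\cdot v ,
\end{equation}
and $Pv=\bigl(p+(B_*/\omega-\nu)\cdot v\bigr)B_*/\omega$. As functions of $(x,p,v)$, the right-hand sides have Lipschitz constants $\bigo(1)$ in $x$ and $p$, and $\bigo(\eps)$ in $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}

Let $\mathcal Q$ be the space of functions of $(\sigma,\tau)$ spanned by
\[
1,\quad\cos\omega\sigma,\quad\sin\omega\sigma,\quad\cos2\omega\sigma,\quad\sin2\omega\sigma,\quad\tau,\quad\tau\cos\omega\sigma,\quad\tau\sin\omega\sigma .
\]

\begin{lemma}\label{lem:quad}
For every $\eta>0$ the coefficients \eqref{coef} are well defined, with $\frac16\le a\le\frac12$, $0<\kappa\le\frac12$ and $|c|\le\frac12$. For all $g\in\mathcal Q$,
\begin{equation}\label{quad}
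\int_{-h/2}^{h/2}g(s,s)\dd s=h\bigl(a\,g(-\sigma_1,-\tau_1)+(1-2a)\,g(0,0)+a\,g(\sigma_1,\tau_1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mean{\cdot}$ be the mean over $|s|\le\frac12$, and put $q(s)=1-\cos\eta s$ and $\vartheta=\kappa\eta$. Formula \eqref{quad} holds for constants and for odd functions. For the remaining basis functions it is equivalent to
\begin{equation}\label{mom}
2a(1-\cos\vartheta)=\mean q,\qquad 2a(1-\cos\vartheta)^2=\mean{q^2},\qquad 2ac\sin\vartheta=\mean{s\sin\eta s}.
\end{equation}
The first two equations give $1-\cos\vartheta=\mean{q^2}/\mean q\in(0,2)$ and $2a=\mean q^2/\mean{q^2}\le1$. So $\vartheta\in(0,\pi)$ exists, and the third equation determines $c$. Evaluating the means gives \eqref{coef}.

Since $1-\cos\vartheta\le\max q$, we have $\vartheta\le\eta/2$. Next, $\mean q\ge\frac13\max q$. For $\eta\le2\pi$ this follows from $q(s)\ge4s^2q(\frac12)$, and for $\eta>2\pi$ from $\mean q\ge1-1/\pi$. Hence $2a\ge\mean q/\max q\ge\frac13$. Finally, \eqref{mom} gives $2a\sin^2\vartheta=\mean{2q-q^2}=\mean{\sin^2\eta s}$. The Cauchy--Schwarz inequality in the third equation then yields $c^2\le\mean{s^2}/(2a)\le\frac14$.
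\end{proof}

By Lemma~\ref{lem:stab}(a), it suffices to show that the local error is $\bigo(h^3)$ uniformly in $\omega$.

\runin{Removing the gyration.}
Let $t_*=t^n+h/2$, and identify $\zeta=(Y,W)$ with the state $(Y,W,t_*)$. Define
\begin{equation}\label{fg}
g_{\sigma,\tau}(\zeta)=W\times\e^{-\sigma\Omega}b+\e^{-\sigma\Omega}E,\qquad
f_{\sigma,\tau}=\bigl(-L(\sigma,\tau)g_{\sigma,\tau},\ g_{\sigma,\tau}\bigr),
\end{equation}
where $b$ and $E$ are evaluated at $(Y+L(\sigma,\tau)W,\,t_*+\tau)$. Rotations respect the cross product, and $L(-\sigma,-\tau)=-L(\sigma,\tau)\e^{-\sigma\Omega}$. Therefore $G_{-\sigma,-\tau}S_sG_{\sigma,\tau}$ is the time-$s$ flow of $f_{\sigma,\tau}$. For the same reasons, the substitution $z(t_*+s)=G_{s,s}\zeta(s)$ turns \eqref{ode} into
\begin{equation}\label{inter}
\zeta'=f_{s,s}(\zeta),\qquad -h/2\le s\le h/2 .
\end{equation}
Thus the exact step and the numerical step both begin and end with $G_{h/2,h/2}$, which is uniformly Lipschitz. In between, the exact step applies the flow of \eqref{inter}. The numerical step applies $S^+C_hS^-$, where $S^\pm$ is the time-$ah$ flow of $f_{\pm\sigma_1,\pm\tau_1}$. We compare these two maps at the common starting point $(Y_0,W_0)$.

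For $|\sigma|,|\tau|\le h/2$ we have $\|L(\sigma,\tau)\|\le h/2$. Along \eqref{inter} and along the flows $S^\pm$, the variable $Y$ therefore changes by $\bigo(h^2)$ and $W$ by $\bigo(h)$. We see below that $C_h$ also changes $W$ by $\bigo(h)$. For $Y=Y_0+\bigo(h^2)$ and $W=W_0+\bigo(h)$, Taylor expansion at $(Y_0,t_*)$ gives
\begin{equation}\label{taylor}
g_{\sigma,\tau}(Y,W)=g^0_\sigma(W)+g^1_{\sigma,\tau}+\bigo(h^2),
\end{equation}
where, with all fields and derivatives taken at $(Y_0,t_*)$,
\begin{align*}
g^0_\sigma(W)&=W\times\e^{-\sigma\Omega}b+\e^{-\sigma\Omega}E,\\
g^1_{\sigma,\tau}&=W_0\times\e^{-\sigma\Omega}\bigl(b_xL(\sigma,\tau)W_0+\tau b_t\bigr)+\e^{-\sigma\Omega}\bigl(E_xL(\sigma,\tau)W_0+\tau E_t\bigr)=\bigo(h).
\end{align*}
The entries of $\e^{-\sigma\Omega}$ are combinations of $1,\cos\omega\sigma,\sin\omega\sigma$. Those of $L(\sigma,\tau)$ are combinations of these functions and $\tau$. Consequently,
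\begin{equation}\label{inQ}
\text{the components of } g^1_{\sigma,\tau}\text{ and of } L(\sigma,\tau)g^0_\sigma(W_0)\text{ lie in }\mathcal Q\text{ and vanish at }(0,0).
\end{equation}

\runin{The velocity.}
Let $\mathcal F$ be the flow of $W'=g^0_s(W)$ from $-h/2$ to $h/2$, and let $\mathcal S^\pm$ be the time-$ah$ flow of $g^0_{\pm\sigma_1}$. These are affine maps of the form identity $+\,\bigo(h)$. A change of the frozen values $b,E$ by $\bigo(h^2)$ changes them by $\bigo(h^3)$. With frozen fields we have $\mathcal F=R_{-h/2}U_hR_{-h/2}$ and $\mathcal S^\pm=R_{\mp\sigma_1}S_{ah}R_{\pm\sigma_1}$. Comparison with \eqref{central} shows that $C_h$ acts on $W$ as
\begin{equation}\label{Cfrozen}
(\mathcal S^+)^{-1}\mathcal F(\mathcal S^-)^{-1}+\bigo(h^3).
\end{equation}
The remainder arises only because $C_h$ takes the fields at $Y=Y_0+\bigo(h^2)$.

By \eqref{taylor}, the exact solution differs from that of $W'=g_s^0(W)$ by $\bigo(h^2)$ throughout the step. Integrating \eqref{taylor} therefore gives
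\[
W(h/2)=\mathcal F(W_0)+\int_{-h/2}^{h/2}g^1_{s,s}\dd s+\bigo(h^3).
\]
In the same way, $S^\pm$ maps $W$ to $\mathcal S^\pm(W)+ah\,g^1_{\pm\sigma_1,\pm\tau_1}+\bigo(h^3)$. Together with \eqref{Cfrozen}, the numerical value is
\[
\mathcal F(W_0)+ah\bigl(g^1_{-\sigma_1,-\tau_1}+g^1_{\sigma_1,\tau_1}\bigr)+\bigo(h^3).
\]
By \eqref{quad} and \eqref{inQ}, the two values agree up to $\bigo(h^3)$.

\runin{The position.}
Since $L=\bigo(h)$ and $C_h$ does not change $Y$, the exact and numerical increments of $Y$ are, up to $\bigo(h^3)$,
\[
-\int_{-h/2}^{h/2}L(s,s)\,g^0_s(W_0)\dd s\qquad\text{and}\qquad
-ah\sum_\pm L(\pm\sigma_1,\pm\tau_1)\,g^0_{\pm\sigma_1}(W_0).
\]
These are equal, again by \eqref{quad} and \eqref{inQ}. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The proof uses no cancellation between different steps. The error bound therefore holds for variable step sizes, with $h$ the largest step. It also holds if $B_*$ is chosen anew in every step, with uniformly bounded $B-B_*$.
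\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:p2}

For $b=E=0$, the step from $(x^0,v^0)$ returns to $(x^0,v^0)$, since $h$ is the gyroperiod. Let $y_1,y_2$ be the two points at which this step evaluates the fields. For $b=0$ and any $E$ that vanishes at $y_1$ and $y_2$, the method receives the same data. Hence $(x^n,v^n)=(x^0,v^0)$ for all $n$.

Rotate the coordinates about $e_3$ so that $y_1$ and $y_2$ have the same first component $d$. Fix a smooth function $\psi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Take $E(x)=g(x_1)e_1$ with
\[
g(s)=s-d\quad\text{if }|d|\le2,\qquad\qquad g(s)=s\,\psi(s)\quad\text{if }|d|>2 .
\]
This gradient field vanishes at $y_1$ and $y_2$ and has the required bounds.

As long as $|x_1|\le1$, the exact solution satisfies $\dot v_1=\omega v_2+x_1+g(0)$ and $\dot v_2=-\omega v_1$, with $\omega=1/\eps$. With $\tilde\omega=\sqrt{\omega^2-1}$ we obtain
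\[
v_2=v_2^0-\omega x_1,\qquad
x_1=\frac{v_1^0}{\tilde\omega}\sin\tilde\omega t+\frac{\omega v_2^0+g(0)}{\tilde\omega^2}\,(1-\cos\tilde\omega t).
\]
Thus $x_1=\bigo(\eps)$, and the formulas hold for all $t$. Since $\omega t^n$ is a multiple of $2\pi$, we have $\tilde\omega t^n\equiv-\alpha$ modulo $2\pi$, where $\alpha=(\omega-\tilde\omega)t^n=\eps t^n/2+\bigo(\eps^3)$. It follows that
\[
v(t^n)-v^0=\alpha\,(-v_2^0,\,v_1^0,\,0)^\top+\bigo(\eps^2).
\]
With $\eps=h/(2\pi)$, this is the assertion.\qed

\section{Proof of Theorem~\ref{thm:hlw}}\label{sec:p3}

The local error of \eqref{hlw} in the parallel velocity is in general larger than $\bigo(h^3)$. We show that its leading part telescopes. This is a form of the summation by parts that is used in \cite{HM} for constant $B$.

Put $\rho=\min(1,h/\eps)$. Let $\lambda=h^2/\eps$ in case (a) and $\lambda=h$ in case (b). We take $c_0,h_0\le1$ and use repeatedly that
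\[
h\le\rho,\qquad \eps\rho\le h,\qquad \rho\max(1,h/\eps)=h/\eps,\qquad h^2\le\lambda\le1,\qquad \eps\lambda=\bigo(h^2).
\]
In case (a) the constants do not depend on $c_0$. We fix $c_0$ in that case first, and then choose $h_0$.

\runin{The filters.}
All values of $\xi=h|B(x,t)|/2$ lie in an interval of length $\bigo(h)$ around $h\omega/2$. Since $h=\rho\max(h,\eps)$, condition \eqref{nonres} implies that $|\sin\xi|$ and $|\sin2\xi|$ are bounded below by a positive multiple of $\rho$ on this interval, if $h_0$ and $\eps_0$ are small. In particular, $\Psi(h\widehat B)$ and $\Upsilon(h\widehat B)$ are bounded. The matrices
\[
A_\pm(B)=\varphi_1(\mp h\widehat B)=\int_0^1\exp(\mp sh\widehat B)\dd s
=\nu\nu^\top+\sinc(2\xi)\,(I-\nu\nu^\top)\mp\frac{\sin^2\xi}{\xi}\,\widehat\nu
\]
leave $\nu$ fixed and scale the normal plane by $|\sinc\xi|$. Hence $A_\pm^{-1}=\bigo(\max(1,h/\eps))$. The derivative of $A_\pm$ with respect to $B$ is $\bigo(h)$ by the integral and $\bigo(\eps)$ by the last expression, so it is $\bigo(\eps\rho)$.

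In case (a) we have
\begin{equation}\label{beta}
\bar x-x=\beta\,v\times B=\bigo(h^2/\eps),\qquad \beta=\frac{1-\theta}{|B|^2}=\frac{h^2}4\Bigl(\frac1{\xi^2}-\frac1{\sin^2\xi}\Bigr).
\end{equation}
Here $\beta=\bigo(h^2)$, with Lipschitz constant $\bigo(h^3)$ in $(x,t)$. In case (b), $\bar x=x$.

The identity $\varphi_1(-\zeta)\Upsilon(\zeta)+\frac12\Psi(\zeta)=\varphi_2(-\zeta)$ splits \eqref{Vpm} as $V_\pm=D_\pm+H_\pm$, with
\[
D_\pm=A_\pm(B)v\pm h\varphi_2(\mp h\widehat B)E,\qquad
H_\pm=\bigl(A_\pm(\bar B)-A_\pm(B)\bigr)\bigl(v+h\Upsilon(h\widehat B)E\bigr).
\]
In case (a), $H_\pm$ and $\partial_vH_\pm$ are $\bigo(\eps\rho\cdot h^2/\eps)=\bigo(h^2\rho)$. In case (b), $H_\pm=0$.

\runin{Local errors in $x$ and $v$.}
Let $z(s)=(x(s),v(s),t^n+s)$ be the exact solution with $z(0)=z^n$. We write $B(s)$, $E(s)$, $\nu(s)$, $p(s)$ for values along it, and $\mean\cdot$ for the mean over $0\le s\le h$. A superscript $n$ denotes evaluation at $z^n$. For $j=0,1$, let
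\[
F_j(s)=v(s)\times\bigl(B(s)-B^{n+j}\bigr)+E(s)-E^{n+j}.
\]
Variation of constants with the fields frozen at $(x^n,t^n)$ gives
\begin{equation}\label{voc0}
\mean v-D_+(z^n)=\frac1h\int_0^h(h-s)\,\varphi_1\bigl(-(h-s)\widehat B^n\bigr)F_0(s)\dd s .
\end{equation}
Since $F_0=\bigo(h)$, we obtain
\begin{equation}\label{locx}
V:=V_+(z^n)=\mean v+\bigo(h^2),\qquad x^{n+1}=x(h)+\bigo(h^3).
\end{equation}
In particular $F_1=\bigo(h)$. Now freeze the fields at $(x^{n+1},t^{n+1})$ and integrate backwards. With $z'=(x^{n+1},v(h),t^{n+1})$, this gives
\begin{equation}\label{voc1}
\mean v-D_-(z')=-\frac1h\int_0^hs\,\varphi_1\bigl(s\widehat B^{n+1}\bigr)F_1(s)\dd s .
\end{equation}
We claim that $\Delta=D_+(z^n)-D_-(z')$ satisfies
\begin{equation}\label{defect}
A_-(B^{n+1})^{-1}\Delta=\bigo(h^2\rho).
\end{equation}
Suppose first that $h\le\eps$. Then $v(s)$, $\dot B(s)$ and $\dot E(s)$ vary by $\bigo(\rho)$ over the step. So $F_j(s)=(s-jh)g+\bigo(h\rho)$ with $g=v(0)\times\dot B(0)+\dot E(0)$, and the matrices $\varphi_1$ are $I+\bigo(\rho)$. Both \eqref{voc0} and \eqref{voc1} then equal $h^2g/6+\bigo(h^2\rho)$, which gives \eqref{defect}.

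Suppose next that $h\ge\eps$. Then $\Delta=\bigo(h^2)$. The matrix $s\varphi_1(\pm s\widehat B)$ has norm at most $2/|B|$ on the plane normal to $B$, and $\nu^{n+1}-\nu^n=\bigo(\eps h)$. So the part of $\Delta$ normal to $\nu^{n+1}$ is $\bigo(\eps h)$, and \eqref{defect} follows again.

Writing $v^{n+1}=v(h)+y$, the second equation of \eqref{hlw} becomes
\[
y=A_-(B^{n+1})^{-1}\Bigl(\Delta+H_+(z^n)-H_-\bigl(x^{n+1},v(h)+y,t^{n+1}\bigr)\Bigr).
\]
In case (b) this gives $y=\bigo(h^2)$. In case (a), the right-hand side and its derivative with respect to $y$ are $\bigo(h^3/\eps)=\bigo(h)$ for $|y|\le1$. So there is exactly one solution in this ball. In both cases,
\begin{equation}\label{locv}
v^{n+1}=v(h)+\bigo(h\lambda).
\end{equation}
By Lemma~\ref{lem:stab}(a), the global error in $(x,v)$ is $\bigo(\lambda)$, and $|v^n|\le M'$, if $c_0$ and $h_0$ are small.

\runin{Local error in the parallel velocity.}
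Let $\bar\nu=\nu(\bar x,t)$, $\bar p=\bar\nu\cdot v$ and $E_\parallel=\nu\cdot E$. By \eqref{beta}, $\mu=\bar\nu-\nu$ is $\bigo(h^2)$. We have $\bar\nu^\top A_\pm(\bar B)=\bar\nu^\top$, $\nu^\top\Upsilon(h\widehat B)=0$ and $\nu^\top\Psi(h\widehat B)=\nu^\top$. Hence $\bar\nu\cdot V_\pm=\bar p\pm\frac h2E_\parallel+\bigo(h^3)$, and \eqref{hlw} yields
\[
\bar p^{\,n+1}-\bar p^{\,n}=\tfrac h2\bigl(E^n_\parallel+E^{n+1}_\parallel\bigr)+(\bar\nu^{n+1}-\bar\nu^n)\cdot V+\bigo(h^3).
\]
The exact solution satisfies $\dot p=E_\parallel+\dot\nu\cdot v$. We subtract the integral of this equation and use \eqref{locx} and $\bar\nu^{n+1}-\bar\nu^n=\bigo(h)$. This gives
\begin{equation}\label{III}
\bar p^{\,n+1}-\bar p^{\,n}-\bigl(p(h)-p(0)\bigr)=I_1+I_2-I_3+\bigo(h^3),
\end{equation}
where
\[
I_1=\tfrac h2\bigl(E_\parallel(0)+E_\parallel(h)\bigr)-h\mean{E_\parallel},\qquad
I_2=(\mu^{n+1}-\mu^n)\cdot\mean v,\qquad
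I_3=h\bigl\langle\dot\nu\cdot(v-\mean v)\bigr\rangle .
\]

We evaluate these terms with the frozen gyration $u(s)=\exp(-s\widehat B^n)v^n_\perp$. In what follows, $B$, $\xi$, $\theta$, $\beta$, $\nabla E_\parallel$, the matrix $N=\nu_x=\bigo(\eps)$ and the map $Ju=u\times\nu$ are taken at $(x^n,t^n)$. Then $\dot u=|B|Ju$, $J^2u=-u$, and
\begin{align*}
v(s)&=v_\parallel^n+u(s)+\bigo(h), &
x(s)&=x^n+sv^n_\parallel-\frac{Ju(s)-Ju(0)}{|B|}+\bigo(h^2),\\
u(s)-\mean u&=\bigo(\rho), &
\mean u&=\sinc(\xi)\,u(h/2)=\bigo(\min(1,\eps/h)).
\end{align*}
The functions
\[
k_1(s)=-\frac{\nabla E_\parallel\cdot Ju(s)}{|B|},\qquad
k_2(s)=\tfrac12\bigl(Nu(s)\cdot u(s)-NJu(s)\cdot Ju(s)\bigr)
\]
are sinusoids of amplitude $\bigo(\eps)$ with angular frequencies $|B|$ and $2|B|$. Hence $\mean{k_j}=\sinc(j\xi)\,k_j(h/2)$. Note that $Nu\cdot u-k_2$ does not depend on $s$.

{\it The term $I_1$.} Up to $\bigo(h^2)$, the function $E_\parallel(s)$ is the sum of $k_1(s)$ and an affine function of $s$. Therefore
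\begin{equation}\label{I1}
I_1=h(\cos\xi-\sinc\xi)\,k_1(h/2)+\bigo(h^3)=\alpha_1h\mean{k_1}+\bigo(h^3),\qquad \alpha_1=\xi\cot\xi-1 .
\end{equation}

{\it The term $I_3$.} We have $\dot\nu=N(u-\mean u)+\text{const}+\bigo(\eps h)$ and $v-\mean v=u-\mean u+\bigo(h)$. The constant does not contribute, and the remainders contribute $\bigo(h^2\eps\rho)=\bigo(h^3)$. So
\begin{equation}\label{I3}
I_3=h\mean{Nu\cdot u}-hN\mean u\cdot\mean u+\bigo(h^3).
\end{equation}

In case (b) we have $I_2=0$, and $I_1$ and $I_3$ are $\bigo(h\eps+h^3)=\bigo(h^3)$. We then put $\chi=0$ in \eqref{locp} below. It remains to treat case (a).

{\it The term $I_2$.} By \eqref{beta}, $\mu=\beta\,\nu_x(v\times B)+\bigo(h^4/\eps)$. By \eqref{locx} and \eqref{locv},
\begin{equation}\label{near}
z^{n+1}=\bigl(x^n,\ v^n_\parallel+u(h),\ t^n\bigr)+\bigo(h).
\end{equation}
Since $(u(h)-u(0))\times B=-h|B|^2\mean u$, it follows that
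\[
\mu^{n+1}-\mu^n=(\theta-1)\,hN\mean u+\bigo(h^3+h^4/\eps).
\]
We multiply by $\mean v=v_\parallel^n+\mean u+\bigo(h)$. The last term contributes $\bigo(h^3)$, since $\mu=\bigo(h^2)$. So does the first, since $\mu\cdot\nu=-|\mu|^2/2=\bigo(h^4)$ and $\nu^{n+1}-\nu^n=\bigo(h)$. With $\mean u=\bigo(\min(1,\eps/h))$ we obtain
\[
I_2=(\theta-1)\,hN\mean u\cdot\mean u+\bigo(h^3).
\]

The choice $\theta=\sinc(\xi)^{-2}$ enters now: it gives $\theta N\mean u\cdot\mean u=Nu(h/2)\cdot u(h/2)$. In the difference with \eqref{I3} the constant part of $Nu\cdot u$ cancels, and
\begin{equation}\label{I23}
I_2-I_3=h\bigl(k_2(h/2)-\mean{k_2}\bigr)+\bigo(h^3)=\alpha_2h\mean{k_2}+\bigo(h^3),\qquad \alpha_2=\frac{2\xi}{\sin2\xi}-1 .
\end{equation}

{\it Telescoping.} With all coefficients now evaluated at $(x,t)$, define
\[
\chi_1(z)=-\frac{\nabla E_\parallel\cdot v_\perp}{|B|^2},\qquad
\chi_2(z)=-\frac{Nv_\perp\cdot Jv_\perp+NJv_\perp\cdot v_\perp}{4|B|},\qquad
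\chi=\alpha_1\chi_1+\alpha_2\chi_2 .
\]
Along the frozen gyration $(x^n,v_\parallel^n+u(s),t^n)$, the derivative of $\chi_j$ with respect to $s$ is $k_j(s)$. The functions $\chi_j$ and their Lipschitz constants are $\bigo(\eps^2)$. By non-resonance, $\alpha_j=\bigo(\xi^2)$ and $\mathrm d\alpha_j/\mathrm d\xi=\bigo(\xi)$. So $\chi$ and its Lipschitz constant are $\bigo(h^2)$, and \eqref{near} gives
\[
\chi^{n+1}-\chi^n=\alpha_1h\mean{k_1}+\alpha_2h\mean{k_2}+\bigo(h^3).
\]
Combining this with \eqref{III}, \eqref{I1} and \eqref{I23}, we find in both cases that $\tilde p=\bar p-\chi$ satisfies
\begin{equation}\label{locp}
\tilde p=p+\bigo(h^2),\qquad \tilde p^{\,n+1}-\tilde p^{\,n}=p(h)-p(0)+\bigo(h^3).
\end{equation}

\runin{Accumulation of the errors.}
Let the subscript $\mathrm{ex}$ refer to the solution of \eqref{ode} with the original initial values, and put
\[
d^n=|X^n-X_{\rm ex}(t^n)|+|\tilde p^{\,n}-p_{\rm ex}(t^n)|+\eps|v^n-v_{\rm ex}(t^n)| .
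\]
Apply Lemma~\ref{lem:stab}(b) to $z(s)$ and $z_{\rm ex}(t^n+s)$. Their distance $d$ is $\bigo(d^n+h^2)$ at $s=0$, and hence throughout the step. So $\delta X$, $\delta p$ and $\eps|\delta v|$ change by $\bigo(h(d^n+h^2))$ over the step. By \eqref{locx}, \eqref{locv}, \eqref{locp} and $\eps\lambda=\bigo(h^2)$, the local errors in $X$, $\tilde p$ and $\eps v$ are $\bigo(h^3)$. Thus
\[
d^{n+1}\le(1+Ch)\,d^n+Ch^3,\qquad d^0=\bigo(h^2),
\]
and $d^n=\bigo(h^2)$. This bounds the errors in $x$ and in $v_\parallel=p\nu$ by $\bigo(h^2)$. The bound $\bigo(\lambda)$ for the error in $v$ was obtained after \eqref{locv}, and it gives the bound for $v_\perp$.\qed

\section{Proof of Theorem~\ref{thm:high}}\label{sec:p4}

We use the vector fields \eqref{fg}. For $|\sigma|,|\tau|\le|h|\le1$ and bounded $W$, they are bounded together with their derivatives in $\zeta$, uniformly in $\omega$. It suffices to approximate the flow of
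\begin{equation}\label{scaled}
\frac{\mathrm d\zeta}{\mathrm ds}=h\,f_{sh,sh}(\zeta),\qquad -\tfrac12\le s\le\tfrac12,
\end{equation}
up to $\bigo(h^{r+1})$ by a bounded number of flows of fields $f_{\sigma,\tau}$. Indeed, each such flow is a kick between two drifts, and adjacent drifts can be merged.

\runin{Interpolation.}
Let $\mathcal V$ be the space of functions of $(\kappa,c)\in[-\frac12,\frac12]^2$ spanned by $c^l\cos k\eta\kappa$ and $c^l\sin k\eta\kappa$, for $0\le l\le r$ and $0\le k\le r+1$. Its dimension $m=(r+1)(2r+3)$ does not depend on $\eta$. In \eqref{fg}, expand $b$ and $E$ about $(Y,t_*)$ up to degree $r-1$. This shows that, for fixed $\zeta$, each component of $f_{\kappa h,ch}(\zeta)$ differs by $\bigo(h^r)$ from an element of $\mathcal V$.

Choose $m$ points $(\kappa^{(j)},c^{(j)})$ that maximise the modulus of the interpolation determinant of $\mathcal V$ (Fekete points). By Cramer's rule, the Lagrange basis functions $\ell_j\in\mathcal V$ satisfy $|\ell_j|\le1$. With $f_j=f_{\kappa^{(j)}h,c^{(j)}h}$ and $u_j(s)=\ell_j(s,s)$, we therefore have $f_{sh,sh}=\sum_ju_j(s)f_j+\bigo(h^r)$. By Gronwall's inequality, the flow of \eqref{scaled} agrees up to $\bigo(h^{r+1})$ with that of
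\begin{equation}\label{control}
\frac{\mathrm d\zeta}{\mathrm ds}=h\sum_{j=1}^mu_j(s)f_j(\zeta).
\end{equation}

\runin{Iterated integrals.}
Let $\mathcal D_j=f_j\cdot\nabla$. For any bounded $u_j$, repeated integration shows that the flow of \eqref{control} equals
\[
\mathrm{id}+\sum_{k=1}^rh^k\sum_{j_1,\dots,j_k}\Sigma_{j_1\dots j_k}\,\mathcal D_{j_1}\cdots\mathcal D_{j_k}\mathrm{id}+\bigo(h^{r+1}),
\]
where $\Sigma_{j_1\dots j_k}$ is the integral of $u_{j_1}(s_1)\cdots u_{j_k}(s_k)$ over $s_1<\dots<s_k$. Collect these numbers in
\[
\Sigma=1+\sum\Sigma_{j_1\dots j_k}X_{j_1}\cdots X_{j_k},
\]
an element of the algebra of polynomials in non-commuting symbols $X_1,\dots,X_m$, taken modulo terms of degree greater than $r$. By Chen's theorem \cite{Chen}, $\Sigma=\exp Z_1$, where $Z_1$ is a linear combination of the $X_j$ and their iterated commutators. Successive flows of $f_{j_1},f_{j_2},\dots$ over the times $a_1h,a_2h,\dots$ correspond to piecewise constant $u_j$, and hence to the element $\e^{a_1X_{j_1}}\e^{a_2X_{j_2}}\cdots$. It remains to write $\Sigma$ as such a product, with a bounded number of bounded coefficients. We use the commutator construction known from motion planning \cite{LS}.

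Suppose that $\Sigma=\Pi_k\exp Z_k$, where $\Pi_k$ is such a product and $Z_k$ is a Lie polynomial without terms of degree less than $k$. This holds for $k=1$ with $\Pi_1=1$. Write the part of degree $k$ of $Z_k$ as
\[
\sum_Iz_I\,[X_{i_1},[X_{i_2},\dots,X_{i_k}]],
\]
with coefficients $z_I$ that depend linearly on $Z_k$. By the Baker--Campbell--Hausdorff formula, the iterated group commutator of $\e^{z_IX_{i_1}},\e^{X_{i_2}},\dots,\e^{X_{i_k}}$ is the exponential of the $I$th summand plus Lie terms of higher degree. Let $\Gamma_k$ be the product of these group commutators over all $I$. Then $\Gamma_k^{-1}\exp Z_k=\exp Z_{k+1}$, where $Z_{k+1}$ has no terms of degree at most $k$, and we set $\Pi_{k+1}=\Pi_k\Gamma_k$.

After $r$ steps we have $\Sigma=\Pi_{r+1}$. The number of factors depends only on $r$. The coefficients are fixed polynomials in the numbers $\Sigma_{j_1\dots j_k}\in[-1,1]$, so they are bounded in terms of $r$. We have thus found a method $\Theta_h$ of the form \eqref{comp} with local error $\bigo(h^{r+1})$.

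\runin{Symmetry.}
The coefficients depend only on $\eta=|h|\omega$, and the estimates hold for either sign of $h$. The adjoint $\Theta^*_h=\Theta_{-h}^{-1}$ consists of the same factors in reverse order, so it is uniformly Lipschitz on bounded sets. If $\phi_h$ denotes the exact flow, then $\Theta_{-h}(\phi_h(z))=z+\bigo(h^{r+1})$, and hence $\Theta_h^*=\phi_h+\bigo(h^{r+1})$. The method $\Phi_h=\Theta^*_{h/2}\Theta_{h/2}$ is symmetric, is of the form \eqref{comp}, and has local error $\bigo(h^{r+1})$. Lemma~\ref{lem:stab}(a) completes the proof.\qed

\section*{Appendix: Implementation}

As in \cite{HLW}, all matrix functions reduce to cross products. For the drifts,
\[
\e^{\sigma\Omega}=P+\cos(\omega\sigma)\,Q+\frac{\sin\omega\sigma}{\omega}\,\Omega,\qquad
L(\sigma,\tau)=\tau P+\frac{\sin\omega\sigma}{\omega}\,Q+\frac{1-\cos\omega\sigma}{\omega^2}\,\Omega .
\]
For the kicks, with $\psi=s|b|$,
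\begin{align*}
\exp(-s\widehat b)&=I-\frac{\sin\psi}{|b|}\,\widehat b+\frac{1-\cos\psi}{|b|^2}\,\widehat b^{\,2},\\
s\varphi_1(-s\widehat b)&=sI-\frac{1-\cos\psi}{|b|^2}\,\widehat b+\frac{\psi-\sin\psi}{|b|^3}\,\widehat b^{\,2}.
\end{align*}
For fixed $h$ and $B_*$, the coefficients \eqref{coef} and the drift matrices are computed once. For small $\eta$ or $\psi$, Taylor series should be used to avoid cancellation. As $\eta\to0$, we have $a\to\frac5{18}$ and $\kappa,c\to\frac{\sqrt{15}}{10}$, so that \eqref{quad} becomes the three-point Gauss--Legendre rule. At the resonances $\eta=2\pi,4\pi,\dots$ we have $a=\frac13$ and $\kappa\eta=\frac{2\pi}3$, so that the three kicks are equally spaced in the gyrophase.

\begin{thebibliography}{99}\small

\bibitem{Bor} {\sc Boris, J.~P.} Relativistic plasma simulation-optimization of a hybrid code. {\em Proc. Fourth Conference on Numerical Simulation of Plasmas} (1970), 3--67.

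\bibitem{BH} {\sc Brizard, A.~J., and Hahm, T.~S.} Foundations of nonlinear gyrokinetic theory. {\em Rev. Modern Phys. 79} (2007), 421--468.

\bibitem{CCLMZ} {\sc Chartier, P., Crouseilles, N., Lemou, M., M\'ehats, F., and Zhao, X.} Uniformly accurate methods for three dimensional Vlasov equations under strong magnetic field with varying direction. {\em SIAM J. Sci. Comput. 42} (2020), B520--B547.

\bibitem{CLMV} {\sc Chartier, P., Lemou, M., M\'ehats, F., and Vilmart, G.} A new class of uniformly accurate numerical schemes for highly oscillatory evolution equations. {\em Found. Comput. Math. 20} (2020), 1--33.

\bibitem{CMMV} {\sc Chartier, P., Makazaga, J., Murua, A., and Vilmart, G.} Multi-revolution composition methods for highly oscillatory differential equations. {\em Numer. Math. 128} (2014), 167--192.

\bibitem{Chen} {\sc Chen, K.-T.} Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. {\em Ann. of Math. 65} (1957), 163--178.

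\bibitem{DV} {\sc Da Fies, G., and Vianello, M.} Trigonometric Gaussian quadrature on subintervals of the period. {\em Electron. Trans. Numer. Anal. 39} (2012), 102--112.

\bibitem{HLS} {\sc Hairer, E., Lubich, C., and Shi, Y.} Large-stepsize integrators for charged-particle dynamics over multiple time scales. {\em Numer. Math. 151} (2022), 659--691.

\bibitem{HLW} {\sc Hairer, E., Lubich, C., and Wang, B.} A filtered Boris algorithm for charged-particle dynamics in a strong magnetic field. {\em Numer. Math. 144} (2020), 787--809; arXiv:1907.07452.

\bibitem{HM} {\sc Hochbruck, M., and Merk, S.} Boris-type exponential integrators for charged-particle dynamics in strong magnetic fields. arXiv:2609.35679 (2026).

\bibitem{HuLW} {\sc Hu, M., Li, J., and Wang, B.} Improved error estimates of a new splitting scheme for charged-particle dynamics in strong magnetic field with maximal ordering. arXiv:2604.10104 (2026).

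\bibitem{LS} {\sc Lafferriere, G., and Sussmann, H.~J.} A differential geometric approach to motion planning. In {\em Nonholonomic Motion Planning}, Kluwer, 1993, pp.~235--270.

\bibitem{Lee} {\sc Lee, W.~W.} Gyrokinetic particle simulation model. {\em J. Comput. Phys. 72} (1987), 243--269.

\bibitem{LW} {\sc Li, T., and Wang, B.} A filtered two-step variational integrator for charged-particle dynamics in a moderate or strong magnetic field. arXiv:2503.18659 (2025).

\bibitem{Pos} {\sc Possanner, S.} Gyrokinetics from variational averaging: existence and error bounds. {\em J. Math. Phys. 59} (2018), 082702.

\bibitem{Qin} {\sc Qin, H., Zhang, S., Xiao, J., Liu, J., Sun, Y., and Tang, W.~M.} Why is Boris algorithm so good? {\em Phys. Plasmas 20} (2013), 084503.

\bibitem{WMJ} {\sc Wang, B., Miao, Z., and Jiang, Y.} Two-scale exponential integrators with uniform accuracy for three-dimensional charged-particle dynamics under strong magnetic field. arXiv:2311.18615 (2023).

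\bibitem{WZ} {\sc Wang, B., and Zhao, X.} Error estimates of some splitting schemes for charged-particle dynamics under strong magnetic field. {\em SIAM J. Numer. Anal. 59} (2021), 2075--2105.

\bibitem{WWZ} {\sc Wang, L., Wang, B., and Zhu, B.} A novel class of high-order uniformly accurate exponential integrators with local linear extension for the charged-particle dynamics under strong magnetic field. arXiv:2606.04478 (2026).

\end{thebibliography}

\end{document}
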